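\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Cubic threefolds with an automorphism of order five]
{Cubic threefolds with an automorphism of order five, without Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen and Yamauchi decomposed the intermediate Jacobian of a smooth cubic threefold with an automorphism of order five, up to isogeny, into an elliptic curve and two copies of an abelian surface with real multiplication. They gave equations for both factors. We prove their theorem by writing the cubic in two systems of coordinates. The first exhibits the elliptic curve and the second exhibits the genus two curve. The proof works over the ground field and for every smooth member of the family, and it needs neither Prym varieties nor a computer.
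\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $k$ of characteristic zero and a primitive fifth root of unity $\zeta\in k$. In \cite{GY}, van Geemen and Yamauchi consider smooth cubic threefolds $X$ with an automorphism $\alpha$ of order five. They show that, after a finite extension of $k$, there is an involution $\iota$ which together with $\alpha$ generates a dihedral group $D_5$. The intermediate Jacobian $J(X)$ is then isogenous to $E\times B^2$, with $\dim E=1$ and $\dim B=2$. The substance of their theorem is the determination of $E$ and $B$. In general $B$ is isogenous to the Jacobian of an explicit genus two curve, on which $\Z[\frac{1+\sqrt5}{2}]$ acts.

Their proof presents $J(X)$ as the Prym variety of a genus $11$ curve over a plane quintic and studies several quotients of that curve. It uses N\'eron models when the quintic is singular, a Galois closure and a duality theorem of Pantazis to reach the genus two curve, and a machine computation with Igusa invariants for the endomorphism ring.

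Here we find $E$ and $B$ directly in $H^3(X)$. In both cases we show that an open part of $X$ contributes nothing, and we read off the curve from the complement. For $E$, the open part is one whose quotient by $\alpha$ is open in $\A^3$. For $B$, it is fibered in affine conics on which $\iota$ acts as a rotation, and therefore trivially on cohomology. A count of dimensions shows that the curves obtained are smooth, so no discriminants or specialization arguments are needed. The results are Theorem \ref{main} and Proposition \ref{rm}.

Section 1 reproves the preliminary results of \cite{GL} and \cite{GY} that we need. Invariant monomials, used in Section 2, are a classical tool for diagonal quotients; see \cite[Section 2]{YYZ} for quotients of cubics. The genus two curve attached to an involution such as $\iota$ is due to Roulleau \cite{R}. Over $\C$, Casalaina-Martin, Marquand and Zhang \cite[Theorem 2.9]{CMZ} identified its Jacobian with the anti-invariant part of $J(X)$, by means of Prym varieties of double covers of stable curves. We use the same projection as these authors, but the elementary Lemma \ref{rotation} takes the place of the Prym theory. Roulleau's curve turns out to be exactly the curve of \cite{GY}. No result of these papers is assumed below.

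\section{Equations for $X$ and the action of $D_5$}

\subsection{Outline}
We put the cubic in normal form and split $H^3(X)$ into three pieces, two of which are isomorphic. Throughout we use Lefschetz's theorem that the Picard group of $X_{\bar k}$ is generated by the hyperplane class. It implies that automorphisms of $X$ are linear, that hyperplane sections are irreducible, and that $X$ contains no plane.

\subsection{The normal form}
Consider the cubics
\begin{align*}
X_{a,b}:&\quad xu^2+2yuv+zv^2+2z^2u+2x^2v+ay^3+bxyz=0,\\
X_0:&\quad xu^2+zv^2+z^2u+x^2v+y^3=0.
\end{align*}
Their equations are invariant under
\begin{align*}
\alpha(y,x,u,v,z)&=(y,\zeta x,\zeta^2u,\zeta^3v,\zeta^4z),\\
\iota(y,x,u,v,z)&=(y,z,v,u,x).
\end{align*}
Since $\iota\alpha\iota=\alpha^{-1}$, these maps generate a group $D_5$.

\begin{lemma}\label{normal}
A smooth cubic threefold with an automorphism of order five is isomorphic over $\bar k$ to $X_0$ or to some $X_{a,b}$.
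\end{lemma}

\begin{proof}
Let $F$ be an equation of the cubic. As $3$ is prime to $5$, the automorphism lifts to a matrix of order five which fixes $F$. Diagonalize it, and let $V_i$ be the eigenspace for $\zeta^i$. On $\PP(V_i)$, only the derivatives of $F$ with respect to the coordinates of weight $-2i$ can be non-zero. They have no common zero there, so $\dim V_{-2i}\geq\dim V_i$. Since $-2$ generates $(\Z/5\Z)^\times$, the spaces $V_1,\dots,V_4$ have the same dimension. This dimension is not zero, so all five $V_i$ are one-dimensional and the matrix is $\alpha$.

The invariant cubic monomials are $xyz$, $yuv$, $y^3$, $xu^2$, $z^2u$, $zv^2$, $x^2v$. Smoothness at the coordinate points forces the last five to occur in $F$. The exponent matrix of the last four has determinant $\pm15$, so by rescaling $x,u,v,z$ we can give them any non-zero coefficients. The substitution $(x,u,z,v)\mapsto(u,z,v,x)$ permutes these four monomials and exchanges $xyz$ with $yuv$. We may therefore assume that $yuv$ occurs, or that neither $xyz$ nor $yuv$ occurs. Rescaling $y$ gives $X_{a,b}$ in the first case and $X_0$ in the second.
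\end{proof}

\subsection{Cohomology and the ground field}\label{field}
As in \cite{GY}, the intermediate Jacobian $J(X)$ over $k$ is the Albanese variety of the surface of lines on $X$. For our statements we may assume that $k$ is finitely generated, and we fix an embedding $k\subset\C$. Cohomology is that of the complex points, with rational coefficients unless others are shown.

Call a linear map between cohomology groups of $k$-varieties \emph{admissible} if it is a morphism of mixed Hodge structures and becomes $\mathrm{Gal}(\bar k/k)$-equivariant after tensoring with $\Q_\ell$. Pull-backs, Gysin maps, extension by zero and integration along fibers, for morphisms defined over $k$, are admissible with the usual Tate twists. All isomorphisms of cohomology groups below are built from these. In particular, the universal line gives an admissible isomorphism \cite{CG}
$$
H:=H^3(X)(1)\;\cong\;H^1(J(X)).
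$$

Let $A,A'$ be abelian varieties over $k$. By Riemann's theorem, an admissible map $H^1(A')\to H^1(A)$ comes from an element of $\Hom_{\bar k}(A,A')\otimes\Q$. This element is defined over $k$, because homomorphisms are determined by their effect on $\ell$-adic cohomology. Thus \emph{an admissible isomorphism on $H^1$ yields an isogeny over $k$}.

\subsection{The decomposition}
Let $X$ be $X_0$ or a smooth $X_{a,b}$ with $a,b\in k$. Let $H^\alpha\subset H$ be the subspace fixed by $\alpha^*$. A superscript $-$ on a cohomology group denotes the $(-1)$-eigenspace of $\iota^*$. The operator $\theta:=\alpha^*+(\alpha^*)^{-1}$ commutes with $\iota^*$.

\begin{prop}\label{dec}
We have $\dim H^\alpha=2$, $\dim H^-=4$ and
$$
H=H^\alpha\oplus H^-\oplus\alpha^*H^-.
$$
Moreover $\theta^2+\theta-1=0$ on $H^-$. Consequently $J(X)$ is isogenous over $k$ to $E\times B^2$, where $E$ is an elliptic curve and $B$ is an abelian surface with $\Q(\sqrt5)\subset\End_k(B)\otimes\Q$.
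\end{prop}

\begin{proof}
Let $F$ be the equation of $X$ and $\Omega$ the standard generator of $H^0(\PP^4,\Omega^4(5))$. By Griffiths' residue theorem \cite[Section 6.1]{V}, $H^{3,0}(X)=0$ and $h\mapsto\mathrm{Res}(h\Omega/F^2)$ identifies the linear forms with $H^{2,1}(X)$. This identification is $D_5$-equivariant, since $\alpha$ and $\iota$ fix $F$ and have determinant one. The $(2,1)$-parts of the three subspaces are thus spanned respectively by
$$
y;\qquad x-z,\ \ u-v;\qquad \zeta x-\zeta^4z,\ \ \zeta^2u-\zeta^3v.
$$
These five forms are a basis, which proves the decomposition. On $x-z$ and $u-v$ the operator $\theta$ acts by $\zeta+\zeta^4$ and $\zeta^2+\zeta^3$, the roots of $\theta^2+\theta-1$. Finally, let $E$ and $B$ be the images of $1+\alpha+\dots+\alpha^4$ and $1-\iota$ in $J(X)$. Then $H^1(E)\cong H^\alpha$ and $H^1(B)\cong H^-$, and Section \ref{field} applies.
\end{proof}

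\begin{prop}\label{x0}
Over $\bar k$, $J(X_0)$ is isogenous to $E_0^5$, where $E_0$ is the curve $s^2=t^3+1$.
\end{prop}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. The automorphism $y\mapsto\omega y$ of $X_0$ commutes with $D_5$. It multiplies the residue attached to $y$ by $\omega^2$, and those attached to $x,u,v,z$ by $\omega$. So it acts as a scalar of order three on the tangent space of each of $E$ and $B$. Their period lattices are therefore stable under multiplication by $\omega$, and hence free over $\Z[\omega]$. Thus $E$ and $B$ are powers of $\C/\Z[\omega]\cong E_0$.
\end{proof}

\section{The elliptic curve $E_{a,b}$}

\subsection{Outline}
From now on $X=X_{a,b}$ is smooth, with $a,b\in k$, and $F$ is its equation. We determine $H^\alpha$ by writing $F$ in terms of $\alpha$-invariant monomials.

We use two general facts on a dense open subset $U$ of a smooth projective variety $Z$.
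\begin{itemize}
\item[(i)] The subspace $W_3H^3(U)$ of the weight filtration is the image of $H^3(Z)$ \cite[Corollaire 3.2.17]{D2}.
\item[(ii)] If $Z\setminus U$ is a divisor and $\widetilde D$ is a resolution of it, then the kernel of $H^3(Z)\to H^3(U)$ is the image of the Gysin map $H^1(\widetilde D)(-1)\to H^3(Z)$ \cite[Corollaire 8.2.8]{D3}.
\end{itemize}

\subsection{The quotient by $\alpha$}
Let $E_{a,b}$ be the smooth projective model of the curve
\begin{equation}\label{f4}
r^2=f_4(t),\qquad f_4(t):=\Big(t^2-\frac{bt+a}{2}\Big)^2-t\Big(\frac{bt+a}{2}\Big)^2 .
\end{equation}
The quartic $f_4$ is monic, so the points at infinity are rational over $k$.

\begin{prop}\label{ell}
The curve $E_{a,b}$ has genus one, and there is an admissible isomorphism $H^1(E_{a,b})\cong H^\alpha$.
\end{prop}

\begin{proof}
On the torus $xyzuv\neq0$ put $y=1$ and use the coordinates
$$
x,\qquad t=xz,\qquad m=u/x^2,\qquad n=v/x^3 .
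$$
Then $\alpha$ multiplies $x$ by $\zeta$ and fixes $t,m,n$. We have
$$
F=x^5P+Q,\qquad P=tn^2+2(m+1)n+m^2,\qquad Q=2t^2m+bt+a .
$$
Let $U\subset X$ be the set of points in the torus with $P\neq0$. It is given by $x^5=-Q/P$, so
$$
U/\langle\alpha\rangle=V:=\{tmnPQ\neq0\}\subset\A^3 .
$$
Since $H^3(\PP^3)=0$, fact (i) gives $W_3H^3(U)^\alpha=W_3H^3(V)=0$. Hence $H^\alpha$ restricts to zero on $U$. By (ii), it lies in the image of $H^1(\widetilde D)$, where $\widetilde D$ is a resolution over $k$ of $D=X\setminus U$. The divisor $D$ consists of the five coordinate hyperplane sections and the closure of the locus $P=Q=0$ in the torus.

The five hyperplane sections are rational surfaces, so they contribute nothing to $H^1(\widetilde D)$. Indeed, the equation of the section $x=0$ has degree one in $u$, and that of $u=0$ has degree one in $z$. The sections $z=0$ and $v=0$ are their images under $\iota$. The section $y=0$ is a smooth cubic surface, the Clebsch surface. (At a singular point, the four terms of its equation would vanish, because their exponent matrix is invertible. So one coordinate would vanish, and the partial derivatives give $x=0\Rightarrow u=0\Rightarrow z=0\Rightarrow v=0\Rightarrow x=0$.)

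On the locus $P=Q=0$ the coordinate $x$ is free. The equation $Q=0$ eliminates $m$, as it says $t^2m=-(bt+a)/2$. Replace $n$ by $r:=t^2(tn+m+1)$. Then
$$
t^5P=r^2-(t^2+t^2m)^2+t(t^2m)^2=r^2-f_4(t).
$$
This locus is therefore the product of $\mathbb{G}_m$ and an open subset of the curve \eqref{f4}. As $H^1$ is a birational invariant of smooth projective surfaces, we obtain an admissible map $H^1(E_{a,b})\to H$ whose image contains $H^\alpha$. But $\dim H^1(E_{a,b})\leq2=\dim H^\alpha$. So the genus is one and the map is an isomorphism onto $H^\alpha$.
\end{proof}

\begin{remark}
With $t=1-w$, this is the curve $E'_{a,b}$ of \cite{GY}. In the arXiv version of that paper, the coefficient of $t$ in $f_4$ is misprinted, with $ab/4$ in place of $ab/2$. The Weierstrass model $E''_{a,b}$ given there corresponds to \eqref{f4}.
\end{remark}

\section{The abelian surface $B$}

\subsection{Outline}
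We project $X$ from the line which $\iota$ fixes pointwise, and show that $H^-$ comes from the fibers over a conic. This conic is smooth if $b\neq8$, and we get a genus two curve. It is a pair of lines if $b=8$, and we get two elliptic curves.

\subsection{Projection from the fixed line}
Put
$$
S=x+z,\qquad T=u+v,\qquad \xi=(x-z)/2,\qquad \eta=(u-v)/2 .
$$
Then $\iota$ fixes $S,T,y$ and changes the signs of $\xi,\eta$. The equation becomes $F=G+q$, where
\begin{gather*}
G=ay^3+\tfrac14(S+2y)T^2+\tfrac14(2T+by)S^2,\qquad
q=q_0\xi^2+2q_1\xi\eta+q_2\eta^2,\\
q_0=2T-by,\qquad q_1=T-2S,\qquad q_2=S-2y .
\end{gather*}
Note that $y,q_1,q_2$ are linearly independent and that
\begin{equation}\label{rel}
q_0-2q_1-4q_2=(8-b)y .
\end{equation}
Let $L\subset X$ be the line $S=T=y=0$, and let $\pi:X\setminus L\to\PP^2$ be the projection to $(S:T:y)$. Its fibers are the affine conics $q(\xi,\eta)=-G$. Define
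$$
K:=\{q_0q_2=q_1^2\}\subset\PP^2,\qquad Y:=\pi^{-1}(K).
$$

\begin{lemma}\label{rotation}
The natural maps
$$
H^3(X)^-\longleftarrow H^3_c(X\setminus L)^-\longrightarrow H^3_c(Y)^-
$$
are isomorphisms.
\end{lemma}

\begin{proof}
By the exact sequences for cohomology with compact supports, it suffices to show that $\iota$ acts trivially on $H^*(L)$ and on $H^*_c(\pi^{-1}(\PP^2\setminus K))$. The first is clear, since $\iota$ fixes $L$ pointwise.

Over a point outside $K$ the form $q$ is non-degenerate. The connected group $SO(q)\cong\C^\times$ acts on the fiber $q=-G$, and $\iota$ acts as the element $-1$ of this group. Hence $\iota$ acts trivially on the compactly supported cohomology of the fiber. These groups are the stalks of the sheaves $R^j\pi_!\Q$, so $\iota$ acts trivially on the Leray spectral sequence
$$
H^i_c(\PP^2\setminus K,R^j\pi_!\Q)\;\Longrightarrow\;H^{i+j}_c(\pi^{-1}(\PP^2\setminus K)).
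$$
On the abutment it is thus unipotent and of finite order, hence trivial.
\end{proof}

\subsection{The genus two curve}
Assume $b\neq8$. By \eqref{rel}, the forms $q_0,q_1,q_2$ are coordinates on $\PP^2$. So $K$ is a smooth conic, which we parametrize by
$$
(q_0,q_1,q_2)=(b-8)\big((t+1)^2,\;t(t+1),\;t^2\big).
$$
Solving for the original coordinates gives
$$
y=5t^2-1,\qquad S=(b+2)t^2-2,\qquad T=(3b-4)t^2+(b-8)t-4 .
$$
Let $f_6(t)$ be the result of substituting these in $G$:
\begin{align*}
f_6(t)={}&5(25a+b^3+6b^2-13b+8)t^6+2(b-8)(b^2+9b-11)t^5\\
&-5(15a+6b^2+19b-56)t^4-10(b-8)(b+2)t^3\\
&+5(3a+13b-8)t^2+10(b-8)t-(a+b+24).
\end{align*}
We view $f_6$ as a binary sextic. In the total space of $\cO_{\PP^1}(3)$ we then have the projective curve
$$
C_{a,b}:\quad s^2=-(b-8)f_6(t).
$$
This is the equation found in \cite{GY}.

\begin{prop}\label{g2}
For $b\neq8$ the curve $C_{a,b}$ is smooth of genus two, and there is an admissible isomorphism $H^-\cong H^1(C_{a,b})$.
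\end{prop}

\begin{proof}
The part of $\PP^4\setminus L$ over $K\cong\PP^1$ is the total space of $\cO_{\PP^1}(2)^{\oplus2}$, with fiber coordinates $\xi,\eta$. The formula
$$
s=(b-8)\big((t+1)\xi+t\eta\big)
$$
defines a surjection of this bundle onto $\cO_{\PP^1}(3)$, and $(b-8)q=s^2$. So $Y$, which is given by $q=-G$, is the inverse image of $C_{a,b}$. Thus $Y$ is a bundle of affine lines over $C_{a,b}$, and integration along the fibers gives $H^3_c(Y)(1)\cong H^1(C_{a,b})$. By Lemma \ref{rotation}, the four-dimensional space $H^-$ injects admissibly into $H^1(C_{a,b})$.

In particular $f_6\neq0$. If $f_6$ has $d$ distinct zeros on $\PP^1$, then $C_{a,b}$ has Euler number $4-d$. Its first Betti number is therefore $d-2$ if it is irreducible, and $d-1\leq2$ if $f_6$ is a square. Hence $d=6$, and the injection is an isomorphism.
\end{proof}

\subsection{The case $b=8$}
Put $\lambda_\pm=(5\mp\sqrt5)/2\in k$, and let $C^\pm_a$ be the projective plane cubics with affine equations
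$$
C_a^\pm:\quad w^2=(a+32)y^3-20\lambda_\pm y^2+4\lambda_\pm^2y-\tfrac15\lambda_\pm^3 .
$$
The last three coefficients are $10(-5\pm\sqrt5)$, $-10(-3\pm\sqrt5)$ and $-5\pm2\sqrt5$, so these are the curves $C^\pm_a$ of \cite{GY}. The two numbers $\lambda_\pm$ are the numbers $-(\zeta^j-\zeta^{-j})^2$ with $j=1,2$, so they are squares in $k(\sqrt{-1})$. Over that field the substitution $y=\lambda_\pm t$, $w=\lambda_\pm^{3/2}s$ identifies both curves with
$$
C_a:\quad 5s^2=5(a+32)t^3-100t^2+20t-1 .
$$

\begin{prop}\label{b8}
For $b=8$ the curves $C^\pm_a$ are smooth, and there is an admissible isomorphism $H^-\cong H^1(C_a^+)\oplus H^1(C_a^-)$.
\end{prop}

\begin{proof}
By \eqref{rel}, $q_0=2q_1+4q_2$. Hence $K$ is the union of the two lines $q_1=(1\mp\sqrt5)q_2$. At their common point $(S:T:y)=(2:4:1)$ the form $q$ vanishes identically and $G=a+32$. As $X$ contains no plane, $a+32\neq0$ and the fiber of $\pi$ over this point is empty.

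On the rest of each line we normalize $q_2=-1$ and use $y$ as coordinate. Then
$$
S=2y-1,\qquad T=4y-3\pm\sqrt5,\qquad q=-w^2,
$$
where $w=(1\mp\sqrt5)\xi+\eta$. The equation $q=-G$ becomes the affine equation of $C^\pm_a$, and $\xi$ is free. So $Y$ is the disjoint union of the two surfaces $\A^1\times(C_a^\pm\setminus\{\infty\})$, and
$$
H^3_c(Y)(1)\cong H^1(C^+_a)\oplus H^1(C^-_a).
$$
By Lemma \ref{rotation} this space contains $H^-$, of dimension four. A Weierstrass cubic has first Betti number at most two, with equality only if it is smooth. Both assertions follow.
\end{proof}

Lemma \ref{normal} and Propositions \ref{dec}, \ref{x0}, \ref{ell}, \ref{g2} and \ref{b8}, together with Section \ref{field}, give the theorem of van Geemen and Yamauchi. We write $\sim_k$ for isogeny over $k$.

\begin{theorem}\label{main}
Over a finite extension of $k$, a smooth cubic threefold with an automorphism of order five becomes isomorphic to $X_0$ or to some $X_{a,b}$, and so carries an action of $D_5$. One has $J(X_0)\sim_{\bar k}E_0^5$.

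Let $a,b\in k$ be such that $X_{a,b}$ is smooth. Then $E_{a,b}$ is an elliptic curve and
$$
J(X_{a,b})\sim_kE_{a,b}\times B^2,
$$
where $B$ is an abelian surface with $\Q(\sqrt5)\subset\End_k(B)\otimes\Q$. Moreover:
\begin{enumerate}
\item if $b\neq8$, then $C_{a,b}$ is smooth of genus two and $B\sim_k\Jac(C_{a,b})$;
\item if $b=8$, then $C^\pm_a$ are elliptic curves and $B\sim_kC^+_a\times C^-_a$. This product is isomorphic to $C_a^2$ over $k(\sqrt{-1})$.
\end{enumerate}
\end{theorem}

\subsection{The endomorphism ring}
It remains to see that the full ring of integers of $\Q(\sqrt5)$ acts on the Jacobian itself.

\begin{prop}\label{rm}
If $X_{a,b}$ is smooth and $b\neq8$, then
$$
\Z\big[\tfrac{1+\sqrt5}{2}\big]\subset\End_k(\Jac(C_{a,b})).
$$
\end{prop}

\begin{proof}
Write $C=C_{a,b}$ and transport $\theta$ to $H^1(C)$ by Proposition \ref{g2}. It is admissible and satisfies $\theta^2+\theta-1=0$, so we need only show that it preserves $H^1(C,\Z)$.

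The closures of the fibers of $Y\to C$ are lines on $X$. They form a $\PP^1$-bundle $p:\overline Y\to C$, with a map $j:\overline Y\to X$ such that $Y=\overline Y\setminus j^{-1}(L)$. Consider
$$
\rho=p_*j^*:\;H^3(X,\Z)\longrightarrow H^1(C,\Z).
$$
On $H^-$, the map $\rho\otimes\Q$ is the isomorphism of Proposition \ref{g2}. On the $\iota$-invariants it is zero, since $\iota$ induces the hyperelliptic involution of $C$. So $\rho$ commutes with $\theta$, and its image $\Lambda$ is a non-zero $\theta$-stable subgroup. It is enough to prove that $\Lambda$ is a multiple of $H^1(C,\Z)$.

Keep $q$ fixed and let $G$ vary among all complex cubic forms in $S,T,y$. Let $M$ be the Zariski open set on which the threefold $G+q=0$ is smooth and the sextic $G|_K$ has six distinct zeros. The construction of $\rho$ works in this family, so $\Lambda$ is stable under the monodromy of $\pi_1(M)$.

The map $G\mapsto G|_K$ is a linear surjection onto the binary sextics. Thus $M$ is a non-empty Zariski open subset of $N\times\C^3$, where $N$ is the space of sextics with distinct zeros, and $\pi_1(M)\to\pi_1(N)$ is onto. It is classical that the monodromy group of the family of genus two curves over $N$ is all of $Sp_4(\Z)$ (see \cite{A}). This group is transitive on the primitive vectors of $H^1(C,\Z)$. Any subgroup stable under it, and in particular $\Lambda$, is therefore a multiple of $H^1(C,\Z)$.
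\end{proof}

\end{document}
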